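\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\EE}{\mathfrak{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bl}{\mathbf{l}}
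\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\codim}{codim}

\title[Cohomology of tropical vector bundles]{Cohomology of tropical vector bundles and representability of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine for which matroids tropical vector bundles have sheaf cohomology. We ask only for numbers $h^i$ that give the correct Euler characteristic, satisfy Serre vanishing, and fit into the long exact sequences of smooth invariant divisors. We prove that such numbers exist for all tropical toric vector bundles with a given connected matroid if and only if the matroid is representable over a division ring. For the V\'amos matroid they fail to exist already on a toric threefold. On projective space, by contrast, we construct canonical cohomology numbers for every matroid and prove Horrocks' splitting criterion. In particular, Grothendieck's splitting theorem holds for every extension class of tropical toric vector bundles on $\PP^1$.
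\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Many theorems about linear subspaces that come from algebraic geometry remain true for matroids that have no representation. Tropical toric vector bundles, introduced independently by Kaveh and Manon (\cite{KM}) and by Khan and Maclagan (\cite{KhM}), bring vector bundles into this picture. They are obtained from Klyachko's description of toric vector bundles (\cite{Kl}) by replacing the subspaces of a vector space with the flats of a matroid. They have Chern classes, global sections and an Euler characteristic (\cite{KM}), and Chong and Kaveh have proved a Hirzebruch--Riemann--Roch formula for them (\cite{CK}). Larson and Partida have developed Hodge theory for combinatorial analogues of projective bundles (\cite{LP}).

What is missing is higher cohomology. It is shown in \cite{KM} that, after a sufficiently ample twist, the Euler characteristic equals the rank of the global sections, and in \cite{CK} that the same holds for tautological bundles. Both papers read these identities as vanishing theorems, and both point out that the groups which ought to vanish have not been defined.

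In this paper we find exactly when they can be defined. So as not to prejudge what kind of object a tropical cohomology group should be, we ask only for its dimension.

\begin{definition}[Cohomology table]
Let $\EE$ be a tropical toric vector bundle on a smooth projective toric variety. A \emph{cohomology table} for $\EE$ assigns nonnegative integers $h^i(V,\EE\otimes\LL)_u$ to each orbit closure $V$, equivariant line bundle $\LL$ and character $u$, such that:
\begin{itemize}
\item[(a)] their alternating sum is the Euler characteristic;
\item[(b)] they vanish for $i>0$ when $\LL$ is a large power of an ample line bundle;
\item[(c)] for a smooth invariant divisor $D\subset V$, possibly disconnected, they satisfy the inequalities imposed by the long exact sequence of $0\to\OO_V(-D)\to\OO_V\to\OO_D\to0$.
\end{itemize}
See Definition \ref{def-table} for the precise form.
\end{definition}

We require no groups, no maps, and no compatibility between different bundles. Any cohomology theory with these three properties, taking values in objects with an additive integer rank, produces such tables.

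\medskip
{\bf Cohomology and representability.} Our main result is that these numerical conditions already force the matroid to come from linear algebra (Section \ref{sec-main}).

\begin{theorem}\label{thm-main}
For a loop-free matroid $\M$ the following are equivalent.
\begin{itemize}
\item[(a)] Every tropical toric vector bundle with matroid $\M$, on every smooth projective toric variety, has a cohomology table.
\item[(b)] Every connected component of $\M$ is representable over a division ring.
\end{itemize}
\end{theorem}

Thus the bundles of the non-Pappus matroid have cohomology, although this matroid is not representable over any field, while those of the non-Desargues matroid in general do not. Representability of a connected matroid over a division ring is undecidable (\cite{KPY}, see also \cite[Section 1.1]{BG}), so condition (a) is undecidable too. Failure can occur in small dimension.

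\begin{theorem}\label{thm-vamos}
There is a tropical toric vector bundle with the V\'amos matroid, on a smooth toric blow-up of $\PP^3$, that has no cohomology table.
\end{theorem}

The conditions on a table involve $\EE$ only through its equivariant $K$-class. Hence the bundles that we construct cannot be repaired by changing their matroid, and their equivariant $K$-classes are not those of toric vector bundles over any field.

To prove Theorem \ref{thm-main} we encode simplicial complexes, with vertices labelled by flats, as tropical bundles. A cohomology table then behaves like the Betti numbers of these complexes, and in particular satisfies a Mayer--Vietoris inequality. For suitable complexes this inequality is the submodularity of a new matroid. In this way one table produces an adjoint of $\M$ together with any prescribed number of iterated tensor products of that adjoint with $U_{2,3}$. A theorem of B\'erczi, Geh\'er, Imolay, Lov\'asz, Padr\'o and Schwarcz (\cite{BG}) then provides the division ring.

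\medskip
{\bf Projective space.} The obstruction disappears on $\PP^n$, where we give closed formulas for the $h^i$ in terms of the rank function (Section \ref{sec-Pn}). Following \cite{KM}, two bundles are \emph{equivalent} if they are joined by a chain of matroid extensions, taken in either direction.

\begin{theorem}\label{thm-Pn}
Every tropical toric vector bundle $\EE$ on $\PP^n$ has a canonical cohomology table. It depends only on the equivalence class of $\EE$. If $\EE$ is any tropicalization of a toric vector bundle $\E$, the table records the cohomology of $\E$.
\end{theorem}

This is not explained by a shortage of non-representable bundles on $\PP^n$: see Example \ref{ex-wild}.

\medskip
{\bf Splitting.} Grothendieck's theorem is proved in \cite{KM,KhM} under modularity hypotheses on the matroid. In \cite[Section 9.1]{KM} there is a bundle on $\PP^1$ none of whose extensions splits, and it is left open whether it is equivalent to a split bundle. The definition of ample and nef bundles in \cite{KM} is provisional for this reason. We settle the question as the first case of an analogue of Horrocks' criterion (Section \ref{sec-split}).

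\begin{theorem}\label{thm-horrocks}
A tropical toric vector bundle $\EE$ on $\PP^n$ is equivalent to a sum of line bundles if and only if, in its canonical table, $h^i(\PP^n,\EE\otimes\LL)_u=0$ for all $0<i<n$, all $\LL$ and all $u$. The summands are then unique up to order.
\end{theorem}

\begin{corollary}\label{cor-split}
Every tropical toric vector bundle on $\PP^1$, and every tropical toric vector bundle of rank less than $n$ on $\PP^n$, is equivalent to a sum of line bundles.
\end{corollary}

For algebraic bundles the criterion is due to Horrocks (\cite{Ho}), and the splitting of toric bundles of small rank to Kaneyama and Klyachko (\cite{Ka,Kl}).

\begin{remark}
Numerical exact sequences were studied by Price (\cite{Pr}). The principle that a numerical cohomological function should come from an actual functor appears, for triangulated categories, in work of Krause (\cite{Kr}), building on Crawley-Boevey. In our situation there is no category to start from. In a different direction, Eur, Fink and Larson (\cite{EFL}) prove vanishing theorems for arbitrary matroids by working with degenerations of wonderful varieties.
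\end{remark}

The dimensions of the varieties in our proof of Theorem \ref{thm-main} are not bounded. We do not know the answers to the following.

\begin{question}
Does every tropical toric vector bundle on a smooth projective toric surface have a cohomology table? Is it enough, in Theorem \ref{thm-main}(a), to consider varieties of one fixed dimension?
\end{question}

\noindent{\bf Notation:}
\begin{itemize}
\item $\Sigma$ is a smooth projective fan of dimension $n$, with toric variety $X_\Sigma$ and character lattice $M$. We identify a cone with its set of rays. The orbit closure of a cone $\tau$ is $V(\tau)$ and the affine chart of $\sigma$ is $U_\sigma$.
\item A ray $\rho$ has primitive vector $\bv_\rho$ and divisor $D_\rho$. For $\ba\in\Z^{\Sigma(1)}$ we put $D_\ba=\sum a_\rho D_\rho$. For $u\in M$ we put $\bu=(\langle u,\bv_\rho\rangle)_\rho$. The indicator vector of a set $S$ of rays is $\be_S$.
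\item $\M$ is a finite loop-free matroid of rank $r$, and also its ground set. The rank function is $\rk$, and $F\vee G$ is the span of $F\cup G$.
\item We omit braces around singletons.
\end{itemize}

\section{Preliminaries on matroids}
We refer to \cite{Ox} for basic matroid theory.

\subsection{Modular pairs}
For flats $F,G,C$ put
\[
I(F,G\mid C)=\rk(F\vee C)+\rk(G\vee C)-\rk(F\vee G\vee C)-\rk C,
\]
and $I(F,G)=I(F,G\mid\emptyset)$. This is the local connectivity of $F$ and $G$ in $\M/C$. For subspaces of a vector space, $I(F,G)=\dim(F\cap G)$. By submodularity, $I(F,G\mid C)$ is nonnegative and increasing in $F$ and $G$. If $C\subset G$, it equals $I(F,G)-I(F,C)$.

A pair of flats $(A,C)$ is \emph{modular} if $I(A,C)=\rk(A\cap C)$. In that case
\begin{equation}\label{eq-mod}
I(G,C)=I(G,A\cap C)\qquad\text{for every flat }G\subset A,
\end{equation}
because the difference is $I(G,C\mid A\cap C)\le I(A,C\mid A\cap C)=0$.

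A family of flats is \emph{adapted} to a basis $B$ if each member is spanned by a subset of $B$, and we call it \emph{compatible} if it is adapted to some basis. The map $S\mapsto\Span S$ on subsets of $B$ preserves meets and joins. So a compatible family generates a distributive lattice in which every pair is modular. For an arbitrary flat $Z$, the function $I(\cdot,Z)$ is supermodular on this lattice, since $\rk$ is modular on it and $\rk(\cdot\vee Z)$ is submodular.

\begin{lemma}[Triples]\label{lem-triple}
Let $A,B,C$ be pairwise modular flats. The numbers
\[
\mu=I(A\cap B,C),\qquad \delta(A,B,C)=I(A\vee B,C)-\rk\big((A\cap C)\vee(B\cap C)\big)
\]
are nonnegative and symmetric in $A,B,C$. Moreover $\mu=I(A\cap C,B\cap C)$ and
\begin{equation}\label{eq-delta}
\delta(A,B,C)=I(A,B\mid C)-\big(\rk((A\cap B)\vee C)-\rk C\big).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq-mod}, $\mu=I(A\cap B,A\cap C)$. This is symmetric in $B,C$, while the definition is symmetric in $A,B$. So $\mu$ is symmetric and equals $I(A\cap C,B\cap C)$. Now both sides of \eqref{eq-delta} expand to the symmetric expression
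\[
\mu+\rk A+\rk B+\rk C-\rk(A\cap B)-\rk(A\cap C)-\rk(B\cap C)-\rk(A\vee B\vee C).
\]
Finally $\delta\ge0$, since $(A\cap C)\vee(B\cap C)$ lies in both $A\vee B$ and $C$.
\end{proof}

\subsection{Tensor products and adjoints}
A \emph{tensor product} of matroids $\N_1,\N_2$ is a matroid on $\N_1\times\N_2$ in which every product set $A_1\times A_2$ has rank $\rk(A_1)\rk(A_2)$. It need not exist (\cite{LV}). We use the following result, in which $U_{2,3}$ is the uniform matroid of rank $2$ on $\{1,2,3\}$.

\begin{theorem}[{\cite[Theorem 1.1]{BG}}]\label{thm-BG}
A connected matroid $\A$ is representable over a division ring if and only if, for every $k\ge1$, there are matroids $\A=\A_0,\A_1,\dots,\A_k$ such that $\A_j$ is a tensor product of $\A_{j-1}$ and $U_{2,3}$ for $1\le j\le k$.
\end{theorem}

Let $\HH$ be the set of hyperplanes of $\M$, and $\HH_e$ the set of those containing $e$. The \emph{fundamental hyperplanes} of a basis $B$ are the flats $\Span(B\setminus b)$, $b\in B$. The following is a convenient form of a classical notion (see \cite{Ch}).

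\begin{definition}[Adjoint]
An \emph{adjoint} of $\M$ is a matroid of rank $r$ on $\HH$ in which each $\HH_e$ has rank at most $r-1$, and the fundamental hyperplanes of each basis of $\M$ are independent.
\end{definition}

\begin{lemma}\label{lem-adjoint}
Let $\A$ be an adjoint of $\M$. If $\M$ is connected, so is $\A$. If $\A$ is representable over a division ring, so is $\M$.
\end{lemma}
\begin{proof}
Let $e\notin H$, and choose a basis $B\ni e$ with $H=\Span(B\setminus e)$. The other $r-1$ fundamental hyperplanes lie in $\HH_e$. So $\HH_e$ has rank $r-1$ and $\HH_e\cup H$ has rank $r$. Thus $\HH\setminus\HH_e$ is a cocircuit of $\A$, and it lies in a single component $c(e)$ of $\A$. If $\M$ is connected, any two elements $e,f$ lie in a cocircuit $\M\setminus H$, so that $c(e)=c(f)$. Every $H$ misses some $e$, hence $\A$ is connected.

Suppose that vectors $\phi_H$ spanning an $r$-dimensional vector space represent $\A$. Let $v_e$ be a linear form whose kernel is spanned by $\HH_e$. Then $v_e(\phi_H)=0$ if and only if $e\in H$. The forms indexed by a basis are independent, as one sees by evaluating them on its fundamental hyperplanes. The forms indexed by a non-spanning set all vanish on some $\phi_H\ne0$. So the $v_e$ represent $\M$ over the opposite division ring.
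\end{proof}

\section{Preliminaries on tropical toric vector bundles}
Since $\Sigma$ is smooth, the definition in \cite[Section 4]{KM} can be stated in terms of filtrations.

\begin{definition}[Tropical toric vector bundle]
A \emph{tropical toric vector bundle} $\EE$ on $X_\Sigma$ with matroid $\M$ consists of a decreasing sequence of flats $(F^\rho_a)_{a\in\Z}$ for each ray $\rho$, equal to $\M$ for $a\ll0$ and to $\emptyset$ for $a\gg0$. For each cone $\sigma$, the flats $F^\rho_a$ with $\rho\in\sigma$ must be adapted to some basis $B_\sigma$.
\end{definition}

We call the flats $F^\sigma_\ba=\bigcap_{\rho\in\sigma}F^\rho_{a_\rho}$, for $\sigma\in\Sigma$, the \emph{local flats} of $\EE$. The \emph{weight} of $b\in B_\sigma$ is the largest $\bp\in\Z^\sigma$ with $b\in F^\sigma_\bp$. A bundle whose matroid is free is a sum of line bundles.

An \emph{extension} of $\M$ is a loop-free matroid of the same rank that has $\M$ as a restriction. Taking spans of the $F^\rho_a$ extends $\EE$ to it. The bases $B_\sigma$ remain adapted, so each local flat is replaced by its span. \emph{Equivalence} is the relation generated by extensions (\cite[Sections 8 and 9]{KM}).

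For cones $\tau\subset\sigma$, let $r_\ba(\tau,\sigma)$ be the number of $b\in B_\sigma$ whose weight is at least $\ba$ on $\sigma$, with equality on $\tau$. That is,
\[
r_\ba(\tau,\sigma)=\rk(F^\sigma_\ba\vee C)-\rk C,\qquad C=\bigvee_{\rho\in\tau}F^\rho_{a_\rho+1}.
\]
For a toric vector bundle $\E$, this is the dimension of the space of invariant sections of $\E(-D_\ba)$ on $V(\tau)\cap U_\sigma$. Put
\[
\chi(\tau,\ba)=\sum_{\sigma\supset\tau}(-1)^{\codim\sigma}\,r_\ba(\tau,\sigma).
\]
Then $\chi(\emptyset,\bu)$ is the Euler characteristic $\chi(X_\Sigma,\EE)_u$ of \cite[Section 6.3]{KM}. These numbers depend only on the multisets of weights, that is, on the equivariant $K$-class of $\EE$. We will use the Euler relation
\begin{equation}\label{eq-euler}
\sum_{\sigma\supset\gamma}(-1)^{\codim\sigma}=1\qquad(\gamma\in\Sigma).
\end{equation}

\section{Cohomology tables}
\subsection{The definition}
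A sequence $d_0,d_1,\dots$ of integers is \emph{exact} if $d_j=c_{j-1}+c_j$ for some integers $c_j\ge0$ with $c_{-1}=0$. Equivalently, the $d_j$ are the dimensions in some exact sequence of vector spaces starting with $0$. In particular $d_j\le d_{j-1}+d_{j+1}$.

Below, $h^i(\tau,\ba)$ stands for the dimension of the invariant part of the $i$-th cohomology of $\EE(-D_\ba)$ on $V(\tau)$. The part of weight $u$ is obtained by replacing $\ba$ with $\ba+\bu$.

\begin{definition}[Cohomology table]\label{def-table}
A \emph{cohomology table} for $\EE$ is a family of nonnegative integers $h^i(\tau,\ba)$, for $\tau\in\Sigma$ and $\ba\in\Z^{\Sigma(1)}$, which vanish unless $0\le i\le\codim\tau$, depend only on the $a_\rho$ with $\tau\cup\rho\in\Sigma$, and satisfy the following.
\begin{itemize}
\item[(C1)] $\sum_i(-1)^ih^i(\tau,\ba)=\chi(\tau,\ba)$.
\item[(C2)] If $D_\bl$ is ample and $N\gg0$, then $h^i(\tau,\bu-N\bl)=0$ for all $i>0$, $\tau\in\Sigma$ and $u\in M$.
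\item[(C3)] Let $R$ be a set of rays disjoint from $\tau$, no two of which lie in a cone together with $\tau$. Then the following sequence is exact:
\[
h^0(\tau,\ba+\be_R),\quad h^0(\tau,\ba),\quad\sum_{\rho\in R}h^0(\tau\cup\rho,\ba),\quad h^1(\tau,\ba+\be_R),\quad h^1(\tau,\ba),\quad\dots
\]
\end{itemize}
Here we put $h^i(\gamma,\ba)=0$ when $\gamma$ is not a cone. We write $h$ for the tuple $(h^i)_i$.
\end{definition}

\subsection{The representable case}
\begin{proposition}\label{prop-rep}
If each component of $\M$ is representable over a division ring, then every tropical toric vector bundle with matroid $\M$ has a cohomology table.
\end{proposition}
\begin{proof}
A bundle with a disconnected matroid is a sum of bundles on the components, and tables can be added. So let $\M$ be represented in an $r$-dimensional vector space $E$ over a division ring $\D$ with prime field $k$. Let $E^\rho_a$ be the span of $F^\rho_a$. Klyachko's recipe
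\[
\Gamma(U_\sigma,\E)_u=\bigcap_{\rho\in\sigma}E^\rho_{\langle u,\bv_\rho\rangle}
\]
defines an equivariant quasi-coherent sheaf $\E$ on $X_\Sigma$ over $k$, with an action of $\D$. The basis $B_\sigma$ identifies $\E|_{U_\sigma}$ with a sum of $r$ sheaves $\D\otimes_k\LL$, where the $\LL$ are line bundles. Let $h^i(\tau,\ba)$ be the dimension over $\D$ of the invariant part of $H^i(V(\tau),\E(-D_\ba))$.

The \v{C}ech complex of the cover by maximal cones shows that these numbers are finite, with alternating sum $\sum_{\sigma\supset\tau}c_\sigma r_\ba(\tau,\sigma)$, where $\sum_{\sigma\supset\gamma}c_\sigma=1$ for all $\gamma\supset\tau$. By \eqref{eq-euler}, $c_\sigma=(-1)^{\codim\sigma}$, which gives (C1). Since $\E$ is flat, (C3) holds.

For (C2), choose a complete flag of $\D$-subspaces of $E$. It induces a filtration of $\E$ with quotients $\D\otimes_k\mathcal I_j$, where each $\mathcal I_j$ is a quasi-coherent subsheaf of a line bundle, and hence coherent. So Serre vanishing holds for each twist of $\E$. By the Koszul resolution of $\OO_{V(\tau)}$, it holds for the restrictions of $\E$ as well.
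\end{proof}

\subsection{Forced entries}
\begin{lemma}\label{lem-local}
Let $h$ be a cohomology table and $\tau\subset\sigma$ cones. If $F^\rho_{a_\rho}=\M$ for all $\rho\notin\sigma$, then $h^0(\tau,\ba)=r_\ba(\tau,\sigma)$ and $h^i(\tau,\ba)=0$ for $i>0$.
\end{lemma}
\begin{proof}
We first claim that, for any cone $\gamma$ and any $\ba$, if $F^\rho_{a_\rho}=F^\rho_{a_\rho+1}$ for some $\rho\in\gamma$, then $h(\gamma,\ba)=0$. By descending induction on $\gamma$ and (C3), $h(\gamma,\ba)$ does not depend on the coordinates outside $\gamma$. As $\gamma$ is smooth, for any $N$ there is a $u$ such that $\bu-N\bl$ agrees with $\ba$ on $\gamma$. So the higher $h^i$ vanish by (C2), and $h^0=\chi(\gamma,\ba)=0$.

By the claim and (C3), in the situation of the lemma $h(\tau,\ba)$ does not change if we lower coordinates outside $\sigma$. Choose an ample $D_\bl$ such that the face dual to $\sigma$ of the polytope $\{u:\bu\le\bl\}$ has a lattice point $u_0$ in its relative interior. Choose $u_1$ with $\bu_1=\ba$ on $\sigma$. For $u=u_1+Nu_0$, the vector $\bu-N\bl$ agrees with $\ba$ on $\sigma$, and its other coordinates tend to $-\infty$. By (C2), the higher $h^i(\tau,\ba)$ vanish.

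Finally, $r_\ba(\tau,\sigma')=r_\ba(\tau,\sigma'\cap\sigma)$ for each cone $\sigma'\supset\tau$. By \eqref{eq-euler} and M\"obius inversion, the sum of $(-1)^{\codim\sigma'}$ over the cones with $\sigma'\cap\sigma=\gamma$ is $1$ for $\gamma=\sigma$ and $0$ otherwise. So $\chi(\tau,\ba)=r_\ba(\tau,\sigma)$.
\end{proof}

\section{From cohomology tables to representations}\label{sec-main}
In this section we prove Theorems \ref{thm-main} and \ref{thm-vamos}.

\subsection{The bundle of a labelled complex}
\begin{definition}[Labelled complex]
A \emph{labelled complex} is a finite simplicial complex $K$ with a flat $F_v$ of $\M$ for each vertex $v$, such that the labels on each face are compatible.
\end{definition}

Suppose that $K$ is a subcomplex of a smooth projective fan. This can always be arranged with the fan of a large projective space. Perform, one after another, the star subdivisions of those minimal non-faces of $K$ that are cones. Each one destroys exactly the cones containing that non-face. We obtain a smooth projective fan $\Sigma$ of the same dimension, in which a set of vertices of $K$ is a cone if and only if it is a face of $K$.

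Define a bundle $\EE_K$ on $X_\Sigma$ as follows. For each ray put $F^\rho_a=\M$ if $a\le0$ and $F^\rho_a=\emptyset$ if $a\ge2$. Put $F^v_1=F_v$ for the vertices $v$ of $K$, and $F^\rho_1=\emptyset$ for the other rays.

\emph{Assume that $\EE_K$ has a cohomology table.} For disjoint sets of vertices $\tau,S$ write
\[
h(\tau;S)=h(\tau,\be_S),\qquad h(S)=h(\emptyset;S),\qquad F_S=\bigcap_{v\in S}F_v,\qquad G_\tau=\bigvee_{v\in\tau}F_v.
\]
Definition \ref{def-table} and Lemma \ref{lem-local} give three properties, and we use no others.
\begin{itemize}
\item[(P1)] $h(\tau;S)$ is zero unless $\tau$ is a face, and depends only on those $v\in S$ for which $\tau\cup v$ is a face.
\item[(P2)] If $\tau\cup S$ is a face, then $h(\tau;S)$ is concentrated in degree $0$, where it equals $\rk(F_S\vee G_\tau)-\rk G_\tau$.
\item[(P3)] If $R$ is a set of pairwise non-adjacent vertices outside $\tau\cup S$, the sequence
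\[
\dots,\quad h^i(\tau;S\cup R),\quad h^i(\tau;S),\quad\sum_{v\in R}h^i(\tau\cup v;S),\quad h^{i+1}(\tau;S\cup R),\quad\dots
\]
is exact.
\end{itemize}
In particular, in the situation of (P3),
\begin{equation}\label{eq-susp}
h(\tau;S)=0\quad\Longrightarrow\quad h^{i}(\tau;S\cup R)=\sum_{v\in R}h^{i-1}(\tau\cup v;S)\ \text{ for all }i.
\end{equation}

Let $K[S]$ be the subcomplex induced on $S$. A vertex $w$ is \emph{joined to} $S$ if $\gamma\cup w$ is a face for every $\gamma\in K[S]$. For distinct $v,w\in S$, we say that $w$ \emph{dominates $v$ in $S$} if $F_w\subset F_v$ and $\gamma\cup w$ is a face for every $\gamma\in K[S]$ containing $v$. Without labels, this is the notion used in \cite{BM}.

\begin{lemma}\label{lem-moves}
\begin{itemize}
\item[(a)] Let $w\in S$ with $F_w\subset G_\tau$. Suppose $\gamma\cup w$ is a face for every face $\gamma$ with $\tau\subset\gamma\subset\tau\cup S$. Then $h(\tau;S)=0$.
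\item[(b)] If $v$ is dominated in $S$, then $h(S)=h(S\setminus v)$.
\item[(c)] Let $w\notin S$ have label $\emptyset$, and let $T$ be its set of neighbors in $S$. If $w$ is joined to $T$, then $h(w;S)=h(T)$.
\item[(d)] The number $h^0(\tau;S)$ is weakly decreasing in $S$. If $T\subset S$, $T\cup v$ is a face and $F_T\subset F_v$, then $h^0(S\cup v)=h^0(S)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We induct on $|S|$. The case $S=\{w\}$ follows from (P1) and (P2). Otherwise pick $v\in S\setminus w$. Both $(\tau;S\setminus v)$ and $(\tau\cup v;S\setminus v)$ satisfy the hypothesis, so (P3) applies.

(b) By (a), $h(v;S\setminus v)=0$. Apply (P3).

(c) By (P1), $h(w;S)=h(w;T)$. By (a), $h(T\cup w)=0$, so $h(w;T)=h(T)$ by (P3).

(d) The first claim is the beginning of (P3). For $v\notin S$ it gives $h^0(v;S)\le h^0(v;T)$, which is zero by (P2). Apply (P3) again.
\end{proof}

\subsection{The V\'amos matroid on a threefold}
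The V\'amos matroid has rank $4$ and is the union of four disjoint two-element lines $L_1,\dots,L_4$. The set $L_3\cup L_4$ is a basis, and the other five unions $P_{ij}=L_i\cup L_j$ are flats of rank $3$. The following is a cohomological form of the classical proof that it is not representable (see \cite{In}).

\begin{proof}[Proof of Theorem \ref{thm-vamos}]
Let $\ell_1,\dots,\ell_4$ be the rays of the fan of $\PP^3$. Subdivide the cones $\{\ell_i,\ell_j\}$ for $ij=13,23,14,24,12$, in this order, and call the new rays $p_{ij}$. The resulting fan contains the complex $K$ with maximal faces
\[
\ell_3p_{13}p_{23},\quad \ell_4p_{14}p_{24},\quad \ell_3\ell_4,\quad \ell_1p_{12},\quad\ell_1p_{13},\quad\ell_1p_{14},\quad\ell_2p_{12},\quad\ell_2p_{23},\quad\ell_2p_{24}.
\]
Label $\ell_i$ by $L_i$ and $p_{ij}$ by $P_{ij}$. The labels on a triangle are adapted to the basis formed by its line together with one element of each of $L_1,L_2$. The labels on $\ell_3\ell_4$ are adapted to $L_3\cup L_4$, and those on the other listed edges are nested. So we get a bundle $\EE_K$ on a smooth toric blow-up of $\PP^3$.

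Suppose it has a table. By (P1) and (P2), $h^0(\{\ell_1,p_{12}\})=2$ and $h^0(\ell_2;\{\ell_1,p_{12}\})=h^0(\ell_2;p_{12})=1$. By (P3), $h^0(\{\ell_1,p_{12},\ell_2\})\ge1$. By Lemma \ref{lem-moves}(d), this number does not change when we add $p_{13},p_{14},p_{23},p_{24}$. Since $P_{1j}\cap P_{2j}=L_j$, it does not change when we then add $\ell_3$ and $\ell_4$. Hence $h^0(\{\ell_3,\ell_4\})\ge1$. But (P2) gives $h^0(\{\ell_3,\ell_4\})=\rk(L_3\cap L_4)=0$.
\end{proof}

\subsection{A Mayer--Vietoris inequality}
Let $K_0$ be a labelled complex. For each set $S$ of its vertices, add a vertex $o_S$ with label $\emptyset$, together with the faces $\gamma\cup o_S$ for $\gamma\in K_0[S]$. Call the result $\widehat{K}_0$.

\begin{lemma}\label{lem-MV}
Let $K=\widehat K_0$. Let $S_1,S_2$ be sets of vertices of $K_0$ such that each face of $K[S_1\cup S_2]$ lies in $S_1$ or in $S_2$. Then for all $i$,
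\[
h^i(S_1)+h^i(S_2)\le h^i(S_1\cup S_2)+h^i(S_1\cap S_2).
\]
\end{lemma}
\begin{proof}
We may assume $S_1\ne S_2$. Put $S=S_1\cup S_2$, $S_0=S_1\cap S_2$, $o_j=o_{S_j}$ and $R=\{o_1,o_2\}$. By Lemma \ref{lem-moves}(c), $h(o_j;S)=h(S_j)$. So (P3) gives
\[
h^i(S_1)+h^i(S_2)\le h^i(S)+h^{i+1}(S\cup R).
\]
In $S\cup R$ the vertex $o_j$ dominates every vertex of $S_j\setminus S_0$. Hence $h(S\cup R)=h(S_0\cup R)$. By Lemma \ref{lem-moves}(a), $h(S_0\cup o_1)=0$. So by \eqref{eq-susp} and Lemma \ref{lem-moves}(c),
\[
h^{i+1}(S_0\cup R)=h^i(o_2;S_0\cup o_1)=h^i(S_0).\qedhere
\]
\end{proof}

\subsection{Tensor products from higher cohomology}
Fix $k\ge1$ and assume $r\ge1$. Let $K_0$ be the labelled complex with the following vertices:
\begin{itemize}
\item $c_{j,t}$ for $1\le j\le k$ and $t\in\{1,2,3\}$, with label $\emptyset$;
\item the elements $(H,z_1,\dots,z_j)$ of $\A_j=\HH\times\{1,2,3\}^j$ for $0\le j\le k$, with label $H$;
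\item $x_F$ for each flat $F$, with label $F$.
\end{itemize}
Its faces are the subsets of the following sets:
\begin{itemize}
\item $\{(H,z_1,\dots,z_j):0\le j\le k\}\cup\{c_{1,t_1},\dots,c_{k,t_k}\}$, where $H\in\HH$ and $z,t\in\{1,2,3\}^k$ satisfy $t_j\ne z_j$ for all $j$;
\item $\{x_F: F\text{ is spanned by a subset of }B\}$, where $B$ is a basis;
\item $\{H,x_H\}$, where $H\in\HH=\A_0$.
\end{itemize}
The labels on each face are compatible. Put $K=\widehat K_0$, $\Lambda_j=\{c_{j,1},c_{j,2},c_{j,3}\}$ and $J_j=\Lambda_1\cup\dots\cup\Lambda_j$, with $J_0=\emptyset$.

The reason for this choice is that $K[J_j]$ is a join of $j$ three-point sets, whose top homology is $(\Z^2)^{\otimes j}$. Each vertex of $\A_j$ caps off a cycle that is a tensor product of vectors representing $U_{2,3}$.

\begin{proposition}\label{prop-tensor}
Suppose that $\EE_K$ has a cohomology table. Then for $0\le j\le k$,
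\[
\lambda_j(A)=2^jr-h^j(J_j\cup A),\qquad A\subset\A_j,
\]
is the rank function of a matroid on $\A_j$. The matroid $\A_0$ is an adjoint of $\M$, and for $j\ge1$ the matroid $\A_j$ is a tensor product of $\A_{j-1}$ and $U_{2,3}$.
\end{proposition}
\begin{proof}
\emph{Step 1: joins.} Let $\emptyset\ne T_i\subset\Lambda_i$ for $1\le i\le j$. Let $\tau$ be a face disjoint from the $T_i$ which remains a face when we add any one vertex from each of $T_1,\dots,T_j$. We claim that $h(\tau;T_1\cup\dots\cup T_j)$ is concentrated in degree $j$, where it equals
\[
(r-\rk G_\tau)\prod_{i=1}^j(|T_i|-1).
\]
For $j=0$ this is (P2). For $j>0$, put $T=T_1\cup\dots\cup T_{j-1}$ and pick $w\in T_j$. By Lemma \ref{lem-moves}(a), $h(\tau;T\cup w)=0$. By \eqref{eq-susp} and (P1),
\[
h^i(\tau;T\cup T_j)=\sum_{v\in T_j\setminus w}h^{i-1}(\tau\cup v;T),
\]
and the claim follows by induction.

\emph{Step 2: $\lambda_j$ is a rank function.} By Step 1, $\lambda_j(\emptyset)=0$. For $p=(H,z_1,\dots,z_j)$ put $C_p=\{c_{i,t}:i\le j,\ t\ne z_i\}$. The vertices of $\A_j$ are pairwise non-adjacent. So for $p\in\A_j\setminus A$ we have $h(p;J_j\cup A)=h(p;C_p)$. By Step 1 this is $1$ in degree $j$ and $0$ in other degrees. By (P3), $\lambda_j(A\cup p)-\lambda_j(A)\in\{0,1\}$. For $A,A'\subset\A_j$, Lemma \ref{lem-MV} applies to $J_j\cup A$ and $J_j\cup A'$, and shows that $\lambda_j$ is submodular.

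\emph{Step 3: at most two copies.} Let $j\ge1$, $A\subset\A_{j-1}$ and $t\in\{1,2,3\}$. For $q\in A$, the vertices $q$ and $(q,t)$ dominate each other in $J_{j-1}\cup A\cup(A\times t)$. So
\begin{equation}\label{eq-copy}
h\big(J_{j-1}\cup(A\times t)\big)=h(J_{j-1}\cup A).
\end{equation}
Let $Y$ be a proper subset of $\{1,2,3\}$ and choose $s\notin Y$. Put $T=J_{j-1}\cup(A\times Y)$. The vertex $c_{j,s}$ is joined to $T$, so $h(T\cup c_{j,s})=0$. For $t\neq s$, the neighbors of $c_{j,t}$ in $T\cup c_{j,s}$ form the set $J_{j-1}\cup(A\times(Y\setminus t))$, and $c_{j,t}$ is joined to this set. By \eqref{eq-susp} and Lemma \ref{lem-moves}(c),
\[
h^j\big(J_j\cup(A\times Y)\big)=\sum_{t\ne s}h^{j-1}\big(J_{j-1}\cup(A\times(Y\setminus t))\big).
\]
Among the two sets $Y\setminus t$, exactly $|Y|$ are singletons and the rest are empty. By \eqref{eq-copy}, $\lambda_j(A\times Y)=|Y|\,\lambda_{j-1}(A)$.

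\emph{Step 4: three copies.} Put $S=J_j\cup(A\times\{1,2,3\})$. In $S\cup A$ each $q\in A$ dominates the vertices $(q,t)$, so $h(S\cup A)=h(J_j\cup A)$. All three vertices of $\Lambda_j$ are joined to $J_{j-1}\cup A$. Arguing as in Step 3,
\[
h^j(S\cup A)=h^j(J_j\cup A)=2\,h^{j-1}(J_{j-1}\cup A).
\]
The neighbors of $q\in A$ in $S$ are the vertices of $C_q\cup\Lambda_j$ and the three vertices $(q,t)$. By Step 1,
\[
h(q;C_q\cup\Lambda_j)\qquad\text{and}\qquad h(\{q,(q,t)\};C_q\cup\Lambda_j)=h(\{q,(q,t)\};C_{(q,t)})
\]
are concentrated in degree $j$. So $h^{j-1}(q;S)=0$ by (P3). Now (P3) with $R=A$ gives $h^j(S\cup A)\le h^j(S)$. This says that $\lambda_j(A\times\{1,2,3\})\le2\lambda_{j-1}(A)$. By Step 3 and monotonicity, equality holds. So $\A_j$ is a tensor product of $\A_{j-1}$ and $U_{2,3}$.

\emph{Step 5: $\A_0$ is an adjoint.} For $A\subset\HH$ put $x_A=\{x_H:H\in A\}$. By Lemma \ref{lem-moves}(d), $h^0(A)=h^0(A\cup x_A)=h^0(x_A)$. If $A$ is the set of fundamental hyperplanes of a basis, then $x_A$ is a face and its labels have empty intersection. So $\lambda_0(A)=r$ by (P2). As $\lambda_0\le r$, the matroid $\A_0$ has rank $r$. If $A=\HH_e$, let $F$ be the span of $e$. Then $x_F$ is equal or adjacent to each vertex of $x_A$, and Lemma \ref{lem-moves}(d) gives
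\[
h^0(x_A)\ge h^0(x_A\cup x_F)=h^0(x_F)=1.
\]
So $\lambda_0(\HH_e)\le r-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Proposition \ref{prop-rep} shows that (b) implies (a). Assume (a). By Proposition \ref{prop-tensor}, for each $k$ there is an adjoint of $\M$ that admits $k$ successive tensor products with $U_{2,3}$. There are finitely many matroids on $\HH$, so a single adjoint $\A$ works for all $k$.

Let $\M'$ be a component of $\M$, of rank $r'$. Its hyperplanes correspond to the hyperplanes of $\M$ containing $\M\setminus\M'$. Let $\A'$ be the restriction of $\A$ to these. We check that $\A'$ is an adjoint of $\M'$.

Fix a basis $B$ of $\M$. The proof of Lemma \ref{lem-adjoint} shows that each $\HH_b$, $b\in B$, is a flat of $\A$. The fundamental hyperplane $\Span(B\setminus b)$ lies in all of these flats except $\HH_b$. So the rank drops each time we intersect with one more of them, and any $s$ of them meet in rank at most $r-s$. Taking the elements of $B\setminus\M'$, we see that $\A'$ has rank at most $r'$. Taking $B$ to contain a given $e\in\M'$, we see that $\A'\cap\HH_e$ has rank at most $r'-1$. The fundamental hyperplanes of a basis of $\M'$ are independent, since that basis extends to a basis of $\M$. So $\A'$ is an adjoint of $\M'$.

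Restricting the tensor products of $\A$ gives arbitrarily many successive tensor products of $\A'$ with $U_{2,3}$. By Lemma \ref{lem-adjoint}, $\A'$ is connected. By Theorem \ref{thm-BG}, it is representable over a division ring, and by Lemma \ref{lem-adjoint} so is $\M'$.
\end{proof}

\section{Cohomology on projective space}\label{sec-Pn}
In this section we prove Theorem \ref{thm-Pn}. Number the rays of $\PP^n$ by $0,\dots,n$, where $n\ge1$. A bundle $\EE$ consists of $n+1$ filtrations, any $n$ of which are compatible. We use constantly that a computation with flats is Boolean as soon as one index is absent from it.

\subsection{The numbers $h^i$}
Fix $\ba$ and write $F_j=F^j_{a_j}$, $A_S=\bigcap_{j\in S}F_j$ and $Y_T=\bigvee_{j\in T}F_j$.

\begin{definition}[Cohomology on $\PP^n$]\label{def-Pn}
For $0\le i\le n$, choose a partition $\{0,\dots,n\}=\{k\}\sqcup S\sqcup T$ with $|T|=i$, and put
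\[
h^i(\EE,\ba)=\begin{cases}
I(A_S,F_k)&\text{if }i=0,\\
\delta(A_S,Y_T,F_k)&\text{if }0<i<n,\\
r-\rk(Y_T\vee F_k)&\text{if }i=n.
\end{cases}
\]
\end{definition}
For $0<i<n$ the sets $S$ and $T$ are nonempty, so the three flats are pairwise modular. All the numbers are therefore nonnegative. They involve only ranks of joins of local flats, so they are unchanged by extension.

\begin{lemma}\label{lem-indep}
The numbers $h^i(\EE,\ba)$ do not depend on the partition.
\end{lemma}
\begin{proof}
For $i=n$, and for $(i,n)=(0,1)$, this is clear. In the other cases it is enough to exchange $k$ with one other index. If $i=0$ and $s\in S$, apply the symmetry of $\mu$ in Lemma \ref{lem-triple} to $A_{S\setminus s},F_s,F_k$.

Let $0<i<n$. By Lemma \ref{lem-triple} we have the two expressions
\begin{align}
h^i(\EE,\ba)&=I(A_S,Y_{T\cup k})-\rk\bigvee_{j\in T\cup k}(A_S\cap F_j),\label{eq-first}\\
h^i(\EE,\ba)&=I(A_S,F_k\mid Y_T)-\big(\rk(A_{S\cup k}\vee Y_T)-\rk Y_T\big).\label{eq-second}
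\end{align}
The first is symmetric in $T\cup k$. For the second, consider the flats $F_j\vee Y_T$, $j\in S\cup k$, in $\M/Y_T$. Every proper subfamily of them is compatible, and $I(A_S,F_k\mid Y_T)$ is their number $h^0$. By the case $i=0$, the second expression is symmetric in $S\cup k$.
\end{proof}

Taking $k=j$ in the definition, we see that if some $F_j$ is $\M$, then $h^i(\EE,\ba)=0$ for $i>0$. Likewise, if some $F_j$ is empty, then $h^i(\EE,\ba)=0$ for $i<n$.

\begin{example}
On $\PP^2$, let $F_0,F_1,F_2$ be the planes $P_{12},P_{13},P_{23}$ of the V\'amos matroid. Then $(h^0,h^1,h^2)=(1,0,0)$, in agreement with $\chi=6-9+4=1$. The flat of global sections $F_0\cap F_1\cap F_2$ is empty. So $h^0$ can count sections that the ground set does not contain.
\end{example}

\subsection{Restriction to a hyperplane}
For a cone $\tau$ with $|\tau|<n$, put $A=F^\tau_\ba$ and $C=A\cap\bigvee_{\rho\in\tau}F^\rho_{a_\rho+1}$. The minor $(\M|A)/C$, with the flats
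\[
\overline{F^j_a}=(F^j_a\cap A)\vee C,\qquad j\notin\tau,
\]
is a tropical toric vector bundle $\EE_{\tau,\ba}$ on $\PP^{n-|\tau|}$, possibly of rank zero. Indeed, for $\sigma\supset\tau$ the elements of $B_\sigma$ in $A\setminus C$ form an adapted basis. Restricting in two stages gives an extension of the bundle obtained in one stage: by \eqref{eq-mod}, if $(G,C)$ is a modular pair, then $(\M|(G\vee C))/C$ is an extension of $(\M|G)/(G\cap C)$, and the adapted bases correspond.

\begin{proposition}\label{prop-LES}
Let $n\ge2$ and $0\le k\le n$. Put $h^i=h^i(\EE,\ba)$, $h'^i=h^i(\EE,\ba+\be_k)$ and $\bar h^i=h^i(\EE_{k,\ba},\ba)$. Then the sequence $h'^0,h^0,\bar h^0,h'^1,h^1,\bar h^1,\dots$ is exact.
\end{proposition}
\begin{proof}
We may take $k=0$. Let $Z=F^0_{a_0}$ and $Z'=F^0_{a_0+1}$. Put
\[
A_i=F_{i+1}\cap\dots\cap F_n,\qquad Y_i=F_1\vee\dots\vee F_i,\qquad U_i=A_i\vee Y_i.
\]
Put $W_0=\emptyset$ and $W_i=(Z\cap A_i)\vee(Z\cap Y_i)$ for $0<i<n$, and define $W'_i$ in the same way from $Z'$. Let
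\[
w_i=\rk W_i,\qquad w'_i=\rk W'_i,\qquad\bar w_i=\rk(W_i\vee Z')-\rk Z'.
\]
For $0\le i<n$ we have $h^i=I(Z,U_i)-w_i=I(Z,U_i\mid W_i)$ and $h'^i=I(Z',U_i)-w'_i$. Define
\[
\kappa_i=w_i-w'_i-\bar w_i=I(Z',W_i)-w'_i\quad(0\le i<n),\qquad\kappa_n=h'^n-h^n.
\]
These numbers are nonnegative, since $W'_i\subset W_i\cap Z'$ and $Z'\subset Z$. Also $\kappa_0=0$. We claim that
\begin{equation}\label{eq-kappa}
h'^i-h^i+\bar h^i=\kappa_i+\kappa_{i+1}\qquad(0\le i<n).
\end{equation}

First let $i\le n-2$ and put $Q=A_{i+1}\vee Y_i$. The index $i+1$ is absent from $Q$, and the index $n$ is absent from $Y_{i+1}$. So $Q,Y_{i+1},Z$ are pairwise modular. We have $Q\cap Y_{i+1}=U_i$ and $(Z\cap Q)\vee(Z\cap Y_{i+1})=W_{i+1}$. By Lemma \ref{lem-triple}, $I(Z,U_i)=I(Z\cap Q,Z\cap Y_{i+1})$, and likewise for $Z'$. Therefore
\begin{align*}
h^i&=\rk(Z\cap Q)+\rk(Z\cap Y_{i+1})-w_i-w_{i+1},\\
h'^i&=\rk(Z'\cap Q)+\rk(Z'\cap Y_{i+1})-w'_i-w'_{i+1}.
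\end{align*}
We compute $\bar h^i$ with distinguished index $i+1$ and $T=\{1,\dots,i\}$, using \eqref{eq-second} if $i>0$ and the definition if $i=0$. This gives
\[
\bar h^i=\bar r(Q)+\bar r(Y_{i+1})-\bar w_i-\bar w_{i+1},\qquad\text{where }\ \bar r(G)=\rk(Z\cap G)-\rk(Z'\cap G).
\]
The three formulas yield \eqref{eq-kappa}.

For $i=n-1$ we have $U_{n-1}=Y_n$ and $\bar h^{n-1}=\rk Z-\rk Z'-\bar w_{n-1}$. So the left side of \eqref{eq-kappa} is $\kappa_{n-1}+\rk(Z\vee Y_n)-\rk(Z'\vee Y_n)=\kappa_{n-1}+\kappa_n$.

Now put $\iota_i=h'^i-\kappa_i$. For $i<n$ we have $\iota_i=I(Z',U_i\mid W_i)$, so $0\le\iota_i\le h^i$. Also $\iota_n=h^n$. The decompositions
\[
h'^i=\kappa_i+\iota_i,\qquad h^i=\iota_i+(h^i-\iota_i),\qquad\bar h^i=(h^i-\iota_i)+\kappa_{i+1},
\]
with $\kappa_{n+1}=0$, show that the sequence is exact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Pn}]
Put $h^i(\tau,\ba)=h^i(\EE_{\tau,\ba},\ba)$ for $|\tau|<n$, and $h^0(\tau,\ba)=r_\ba(\tau,\tau)$ for $|\tau|=n$. An extension of $\EE$ induces extensions of its restrictions, so these numbers depend only on the equivalence class.

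If $|\tau|\le n-2$, the set $R$ in (C3) has at most one element, and (C3) is Proposition \ref{prop-LES} for $\EE_{\tau,\ba}$. If $|\tau|=n-1$, we are dealing with a bundle on $\PP^1$, say with filtrations $F_a$ and $G_b$. By submodularity,
\[
m(a,b)=I(F_a,G_b)-I(F_{a+1},G_b)-I(F_a,G_{b+1})+I(F_{a+1},G_{b+1})\ge0.
\]
(These numbers describe the Jordan--H\"older correspondence between the two chains, cf.\ \cite{Ab}.) The sum of line bundles with $m(a,b)$ summands of weight $(a,b)$ has the same function $I(F_a,G_b)$. So our numbers are its cohomology and the dimensions of its fibers, and (C3) holds.

The two sides of (C1) agree when $|\tau|=n$, and also when all coordinates outside $\tau$ are very negative. Both satisfy $\chi(\tau,\ba)-\chi(\tau,\ba+\be_\rho)=\chi(\tau\cup\rho,\ba)$. So they agree by descending induction on $\tau$.

For (C2), the sum of the coordinates of $\ba=\bu-N\bl$ does not depend on $u$ and tends to $-\infty$. So for $N\gg0$ there is always a $j$ with $F^j_{a_j+1}=\M$. If $j\in\tau$, then $h(\tau,\ba)=0$. Otherwise the higher $h^i$ vanish by the remark after Lemma \ref{lem-indep}.

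It remains to treat a tropicalization of a toric vector bundle. Here our formulas amount to Klyachko's (\cite{Kl}); we include the argument. We may regard the $F_j$ as subspaces of a vector space $E$, because the span of a local flat is the corresponding intersection of subspaces. The formulas for $h^0$ and $h^n$ are immediate from the \v{C}ech complex. For $0<i<n$, the $i$-th cohomology is the homology $H_{n-i}(E)$ of the Koszul-type complex with terms $\bigoplus_{|S|=p}A_S$, $0\le p\le n+1$.

Fix an index $s$. The terms with $s\notin S$ form a subcomplex, which has homology only in degree $0$ because the $F_j$, $j\ne s$, are compatible. The quotient is the shifted complex of the subspaces $F_s\cap F_j$ of $F_s$, and every proper subfamily of these is again compatible. So $H_p(E)=H_{p-1}(F_s)$ for $p\ge2$, and $H_1(E)=(F_s\cap\sum_{j\ne s}F_j)/\sum_{j\ne s}(F_s\cap F_j)$. By induction, for $|S|=p$ with $0<p<n$,
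\[
H_p(E)\cong\Big(A_S\cap\sum_{j\notin S}F_j\Big)\Big/\sum_{j\notin S}(A_S\cap F_j).
\]
The dimension of this space is \eqref{eq-first}. The same applies to the restrictions.
\end{proof}

\begin{corollary}\label{cor-rank}
For every $\ba$ we have $\sum_{i}\binom ni h^i(\EE,\ba)\le r$.
\end{corollary}
\begin{proof}
Fix $k$ and a basis adapted to the other $n$ filtrations. For each partition $S\sqcup T$ of the other indices, the number of basis elements in $A_S\setminus Y_T$ is $\rk(A_S\vee Y_T)-\rk Y_T$. By Definition \ref{def-Pn} and \eqref{eq-second}, this is at least $h^{|T|}(\EE,\ba)$. Each basis element is counted for exactly one partition.
\end{proof}

\section{Matroid extensions and splitting}\label{sec-split}
\subsection{Classification of extension classes}
The next result is proved with the standard construction of a matroid from a polymatroid.

\begin{proposition}\label{prop-class}
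Two tropical toric vector bundles on $X_\Sigma$ are equivalent if and only if the number
\[
\rk\big(F^{\sigma_1}_{\ba_1}\vee\dots\vee F^{\sigma_s}_{\ba_s}\big)
\]
is the same for both, for every finite family of pairs $(\sigma_t,\ba_t)$.
\end{proposition}
\begin{proof}
These ranks are unchanged by extension. Conversely, we construct a bundle equivalent to $\EE$ that depends only on them. They determine the multiset of weights of each $B_\sigma$, by inclusion and exclusion. For each maximal cone $\sigma$ and each $b\in B_\sigma$, of weight $\bp$, add a new element $y=(\sigma,b)$ freely to the span of $G_y=F^\sigma_\bp$. This is a principal extension (\cite[Section 7.2]{Ox}), with rank function $\rk(Q\cup y)=\min\{\rk Q+1,\rk(Q\cup G_y)\}$. Call the resulting matroid $\M^+$, and let $\M^\circ$ be its restriction to the new elements. For $Y\subset\M^\circ$,
\[
\rk Y=\min_{Y'\subset Y}\Big(|Y\setminus Y'|+\rk\bigvee_{y\in Y'}G_y\Big).
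\]
So $\M^\circ$ depends only on the given ranks.

Since $b\in G_{(\sigma,b)}$, the formula shows that the elements $(\sigma,b)$, $b\in B_\sigma$, form a basis. For $\rho\in\sigma$, those with $b\in F^\rho_a$ lie in the span of $F^\rho_a$, and there are $\rk F^\rho_a$ of them. So they span that flat of $\M^+$. Their span in $\M^\circ$ is therefore independent of $\sigma$. These spans define a bundle $\EE^\circ$ that depends only on the given ranks, and $\EE^\circ$ and $\EE$ have the same extension to $\M^+$.
\end{proof}

\begin{example}\label{ex-wild}
Let $n\ge2$ and let $\N$ be any loop-free matroid on $\{1,\dots,m\}$. For each $e\in\N$, attach a circuit $\{e,e_0,\dots,e_n\}$ by parallel connection at $e$. On the ray $j$, give weight $0$ to the elements of $\N$, weight $e$ to $e_j$, and weight $-e$ to $e_i$ for $i\ne j$. For a basis $B$ of $\N$, the filtrations with $j\ne k$ are adapted to $B\cup\{e_i:e\in\N,\ i\ne k\}$. So we have a bundle on $\PP^n$.

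For $i\ne j$ the local flat $F^j_e\cap F^i_{-e}$ is $\{e_j\}$. Hence the matroid of any equivalent bundle contains the matroid on the elements $e_j$. Contracting those with $j\ne0$ gives $\N$. So every matroid in this class has $\N$ as a minor.
\end{example}

\subsection{Splitting over $\PP^n$}
Let $\EE$ be a bundle on $\PP^n$, and let $\mathcal D_k$ be the distributive lattice generated by the filtrations other than the $k$-th.

\begin{lemma}\label{lem-modular}
Suppose that $h^i(\EE,\ba)=0$ for all $\ba$ and all $0<i<n$. Then for each $k$ and each flat $Z$ of the $k$-th filtration, the function $f=I(\cdot,Z)$ is modular on $\mathcal D_k$.
\end{lemma}
\begin{proof}
We induct on $n$. For $n=1$ the lattice is a chain. Let $n\ge2$, pick $j\ne k$ and put $G_c=F^j_c$. Let $\EE_c$ be the restriction of $\EE$ to the $j$-th hyperplane with matroid $(\M|G_c)/G_{c+1}$, and write $Q_c=(Q\cap G_c)\vee G_{c+1}$ for a flat $Q$. By Proposition \ref{prop-LES}, each $\EE_c$ satisfies the hypothesis. Since $h^1$ vanishes for $\EE$, the same proposition gives
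\begin{equation}\label{eq-h0sum}
h^0(\EE,\ba)=\sum_{c\ge a_j}h^0(\EE_c,\ba).
\end{equation}
The maps $Q\mapsto Q_c$ are lattice homomorphisms on $\mathcal D_k$. So by induction the function
\[
g(Q)=\sum_cI(Q_c,Z_c\mid G_{c+1})
\]
is modular on $\mathcal D_k$. By supermodularity of $f$, and by \eqref{eq-mod} for the pair $(G_c,Z)$,
\[
f(Q\cap G_c)-f(Q\cap G_{c+1})\le f(Q_c)-f(G_{c+1})=I(Q_c,Z_c\mid G_{c+1}).
\]
Summing over $c$ gives $f\le g$. By \eqref{eq-h0sum}, $f=g$ on the flats $\bigcap_{l\ne k}F^l_{a_l}$, and these generate $\mathcal D_k$. The zero set of the nonpositive supermodular function $f-g$ is a sublattice. So $f=g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-horrocks}]
By Theorem \ref{thm-Pn}, the vanishing is necessary. Put
\[
m(\ba)=\sum_{S\subset\{0,\dots,n\}}(-1)^{|S|}h^0(\EE,\ba+\be_S).
\]
For a sum of line bundles, $m(\ba)$ is the number of summands $\OO(D_\ba)$. This proves uniqueness.

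Now assume the vanishing. Let $\sigma$ be the maximal cone that omits an index $k$, and write $\ba=(\bp,c)$ with $\bp\in\Z^\sigma$. Put $Q_\bp=F^\sigma_\bp$ and $Q^+_\bp=\bigvee_{j\in\sigma}Q_{\bp+\be_j}$. We have $h^0(\EE,\ba)=I(Q_\bp,F^k_c)$. By Lemma \ref{lem-modular} we may use inclusion and exclusion in $\mathcal D_k$, which gives
\begin{equation}\label{eq-m}
\sum_{c'\ge c}m(\bp,c')=I(Q_\bp,F^k_c)-I(Q^+_\bp,F^k_c)=I(Q_\bp,F^k_c\mid Q^+_\bp).
\end{equation}
The right side is weakly decreasing in $c$, so $m\ge0$. For $c\ll0$ it is the number of elements of $B_\sigma$ of weight $\bp$.

Let $\Omega$ be a set with $m(\ba)$ elements of weight $\ba$ for each $\ba$, regarded as a sum of line bundles. Each local flat $G$ of $\EE$, given by a maximal cone and a vector, has a counterpart $O(G)\subset\Omega$. We have just seen that $|O(G)|=\rk G$. We claim that for local flats $Q,G_1,\dots,G_s$, with $J=\bigvee_tG_t$,
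\begin{equation}\label{eq-claim}
I(Q,J)\ge\Big|O(Q)\cap\bigcup_tO(G_t)\Big|.
\end{equation}

Say $Q=Q_\bq$, with $\sigma$ and $k$ as above. List the weights $\bp\ge\bq$ that occur in $B_\sigma$ so that larger weights come first, and build $Q$ by joining the $Q_\bp$ in this order. At each step $Q_\bp$ meets the join of the earlier flats in $Q^+_\bp$. By supermodularity of $I(\cdot,J)$,
\[
I(Q,J)\ge\sum_{\bp\ge\bq}I(Q_\bp,J\mid Q^+_\bp).
\]
Let $\Omega_\bp$ be the set of elements of $\Omega$ whose weight on $\sigma$ is $\bp$. The sets $O(G_t)\cap\Omega_\bp$ are nested, since each is cut out by a lower bound on the $k$-th weight. So it is enough to show, for a single local flat $G$, that
\[
I(Q_\bp,G\mid Q^+_\bp)\ge|O(G)\cap\Omega_\bp|.
\]
We may assume that the right side is not zero. If the cone of $G$ is $\sigma$, then $G\supset Q_\bp$ and both sides equal $|\Omega_\bp|$. Otherwise this cone omits some $j\in\sigma$, and $G\supset A\cap F^k_c$, where $A=F^{\sigma\setminus j}_\bp$ and $c$ is the $k$-th coordinate of the vector defining $G$. The pair $(A,F^k_c)$ is modular and $Q^+_\bp\subset Q_\bp\subset A$. By \eqref{eq-mod} and \eqref{eq-m},
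\[
I(Q_\bp,G\mid Q^+_\bp)\ge I(Q_\bp,A\cap F^k_c\mid Q^+_\bp)=I(Q_\bp,F^k_c\mid Q^+_\bp)=|O(G)\cap\Omega_\bp|.
\]
This proves \eqref{eq-claim}.

Taking $Q=\M$ in \eqref{eq-claim} gives $\rk J\ge|\bigcup_tO(G_t)|$. The opposite inequality follows by induction on $s$ from \eqref{eq-claim} and the identity $\rk(J\vee Q)=\rk J+\rk Q-I(Q,J)$. By Proposition \ref{prop-class}, $\EE$ is equivalent to the sum of line bundles $\Omega$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-split}]
For $n=1$ the condition in Theorem \ref{thm-horrocks} is empty. If $r<n$, it holds by Corollary \ref{cor-rank}, because $\binom ni\ge n$ for $0<i<n$.
\end{proof}

\begin{remark}
By Corollary \ref{cor-split}, every tropical toric vector bundle has a well-defined splitting type on each invariant curve. So the splitting hypothesis in the definition of ample and nef bundles in \cite[Section 9.2]{KM} is always satisfied.
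\end{remark}

\end{document}
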